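\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Tor{\mathsf T_d}
\def\e{\mathbf e}
\def\va{\mathbf a}
\def\vc{\mathbf c}
\def\vu{\mathbf u}
\def\vv{\mathbf v}
\def\vx{\mathbf x}
\def\vy{\mathbf y}
\def\vz{\mathbf z}
\def\bxi{\bm{\xi}}
\def\bga{\bm{\gamma}}
\def\beps{\bm{\epsilon}}
\def\bzeta{\bm{\zeta}}
\def\bomega{\bm{\omega}}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Restricted mean value theorems]
{Short proofs of restricted mean value theorems for Weyl sums}
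\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Shparlinski have estimated the mean values of Weyl sums of degree $d$
against measures whose Fourier transform decays like $\|\bxi\|^{-\sigma}$. We
derive their bounds on the second and on the $d(d+1)$-th moment in a few lines
each from Schur's test. We also give short proofs of their results on square
root cancellation, exceptional sets, moment curves and segments, with the same
or better conclusions.

In addition, we show that their condition $\sigma\ge 1/d$ cannot be relaxed, and
we obtain the optimal exponent for high moments along the moment curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix an integer $d\ge2$, let $\Tor=[0,1)^d$, and put
$$
\e(z)=\exp(2\pi iz),\qquad \bga(t)=(t,\ldots,t^d),\qquad s(q)=q(q+1)/2.
$$
To complex weights $\va=(a_n)$ and $\vx\in\R^d$ we attach the {\it Weyl sums}
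$$
S_{\va}(\vx;N)=\sum_{n=1}^N a_n\e(\vx\cdot\bga(n)).
$$
Their moments for the Lebesgue measure are governed by the {\it Vinogradov mean
value theorem}, which is classical for $d=2$ and is due to Wooley~\cite{Wool} for
$d=3$ and to Bourgain, Demeter and Guth~\cite{BDG} for $d\ge4$. It states that,
uniformly over $|a_n|\le1$,
\begin{equation}\label{eq:VMVT}
\int_{\Tor}|S_{\va}(\vx;N)|^{2s(d)}d\vx\le N^{s(d)+o(1)}.
\end{equation}
(The integral is a weighted count of solutions to a system of equations, so it
is largest when all $a_n=1$.)

\subsection{Previous results and questions}
Chen and Shparlinski~\cite{ChSh} replace the Lebesgue measure by a finite measure
$\mu$ whose Fourier transform
$\widehat\mu(\bxi)=\int\e(-\vx\cdot\bxi)d\mu(\vx)$ satisfies
\begin{equation}\label{eq:decay}
\widehat\mu(\bxi)\ll(1+\|\bxi\|)^{-\sigma},\qquad \bxi\in\R^d.
\end{equation}
Let $a_n=n^{o(1)}$. Their main result~\cite[Theorem~2.1]{ChSh} is that for
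$\sigma\ge1/d$
\begin{equation}\label{eq:CS1}
\int|S_{\va}(\vx;N)|^2d\mu(\vx)\le N^{1+o(1)}.
\end{equation}
Its companion~\cite[Theorem~2.2]{ChSh} is that for $0<\sigma\le d$ and
$\ell=\lfloor d-\sigma\rfloor+1$,
\begin{equation}\label{eq:CS2}
\int|S_{\va}(\vx;N)|^{2s(d)}d\mu(\vx)
\le N^{s(d)+s(\ell)+\ell(d-\sigma-\ell)+o(1)}.
\end{equation}
From such mean values they deduce bounds for $\mu$-almost all $\vx$, and estimate
the Hausdorff dimension of the part of the {\it exceptional set}
$$
\cE_{\va,\alpha}=\{\vx\in\R^d:~|S_{\va}(\vx;N)|\ge N^\alpha
\text{ for infinitely many }N\}
$$
that lies in the support of $\mu$, see~\cite[Theorems~2.5 and~2.9]{ChSh}. For the
moment curve,~\cite[Theorem~2.14]{ChSh} gives, for $s\ge1$ and $1/N<\delta<1$,
\begin{equation}\label{eq:CS3}
\begin{split}
\int_\delta^1&|S_{\va}(\bga(t);N)|^{2s}dt\\
&\le\delta^{(1-d)/2}\left(N^s+N^{2s-s(d)/2}\right)N^{s(d)/2-d/2+o(1)}.
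\end{split}
\end{equation}
They ask whether~\eqref{eq:CS1} persists for all $\sigma>0$, and whether the
exponent $2s-d/2$, which~\eqref{eq:CS3} gives for large $s$, is optimal.

The closest later work is that of Demeter and Langowski~\cite{DeLa}, who treat
measures with the decay $\sigma=(d-1)/2$ of a curved hypersurface and normalise
their bounds by $\sum|a_n|^2$, as we do in Theorem~\ref{thm:square}. Brandes,
Chen and Shparlinski~\cite{BrChSh} study mean values over small cubes. Baker,
Chen and Shparlinski~\cite{BCS1} bound the dimension of exceptional sets by means
of the Frostman lemma and the G\'al--Koksma theorem.

\subsection{Our approach}
We use no result of~\cite{ChSh}. Our only external input is~\eqref{eq:VMVT},
which is not needed for~\eqref{eq:CS1} and is unavoidable for~\eqref{eq:CS2}, see
Section~\ref{sec:comm}. The simplifications are as follows.
\begin{itemize}
\item For~\eqref{eq:CS1}, we bound $n^d-m^d$ from below by $(n-m)^d$ rather than
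by $(n-m)m^{d-1}$. The double sum estimated in~\cite{ChSh}, already by a short
argument, then becomes the harmonic series.
\item For~\eqref{eq:CS2}, we share the decay out among the coordinates, so that
the sum over frequencies factorises. This removes the dyadic shells, the lattice
point count and the optimisation in two cases of~\cite{ChSh}.
\item For the metric results, we work with the largest partial sum itself rather
than with a completed sum.
\item For~\eqref{eq:CS3}, the Cauchy--Schwarz inequality and the substitution
$u=t^d$ replace the $L^2$-analysis of $\widehat\mu$ in~\cite[Section~5.1]{ChSh}.
\end{itemize}

The tools themselves are classical. Lemma~\ref{lem:Schur} is Schur's test.
Lemma~\ref{lem:max} combines the binary decomposition of Rademacher and Menshov,
see~\cite{KaSa}, with the reflection behind L\'evy's inequalities,
see~\cite[Chapter~2]{Kah}. Passing from an incomplete system of powers to the
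full one in order to apply~\eqref{eq:VMVT} is a familiar device, see for
example~\cite{LaDi}. The Borel--Cantelli and packing arguments follow the plan
of~\cite{ChSh}.

\subsection{Notation and conventions}
All measures are finite Borel measures on $\R^d$; this includes the Radon
measures on $\Tor$ of~\cite{ChSh}. We write $\spt\mu$ for the support, $\dim$ for
the Hausdorff dimension and $\|\cdot\|$ for the Euclidean norm. The constants in
$O$, $\ll$ and $\gg$ may depend on $d$, on the measure and on the exponents, but
not on $N$, $\delta$ or the weights. By $N^{o(1)}$ we mean a quantity of modulus
at most $N^\varepsilon$ for each $\varepsilon>0$ and all large $N$. We put
$N_i=2^i$.

Bounds stated for $|a_n|\le1$ are uniform in the weights. By homogeneity, they
extend to weights of size $N^{o(1)}$, which may vary with $N$. Results
of~\cite{ChSh,BCS1,BCS2} are numbered as in the arXiv versions.

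\section{Main results}

\subsection{General sets}
We begin with the mean square.

\begin{theorem}\label{thm:square}
If $\mu$ satisfies~\eqref{eq:decay} with some $\sigma>0$, then for any complex
weights
$$
\int|S_{\va}(\vx;N)|^2d\mu(\vx)\ll\sum_{h=1}^Nh^{-d\sigma}\sum_{n=1}^N|a_n|^2.
$$
\end{theorem}

For $\sigma\ge1/d$ the sum over $h$ is at most $1+\log N$, which
gives~\eqref{eq:CS1}.

For $0<\sigma\le d$ we define
\begin{equation}\label{eq:kappa}
\ell=\lfloor d-\sigma\rfloor+1,\qquad \kappa=s(d)-s(\ell)-\ell(d-\sigma-\ell).
\end{equation}
In this notation~\eqref{eq:CS2} takes the following form.

\begin{theorem}\label{thm:high}
If $\mu$ satisfies~\eqref{eq:decay} with $0<\sigma\le d$, and $|a_n|\le1$, then
$$
\int|S_{\va}(\vx;N)|^{2s(d)}d\mu(\vx)\le N^{2s(d)-\kappa+o(1)}.
$$
\end{theorem}

The saving $\kappa$ cannot be increased.

\begin{theorem}\label{thm:sharp}
For each $0<\sigma\le d$ there are a measure $\mu$ on $\Tor$
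satisfying~\eqref{eq:decay} and weights with $|a_n|=1$ such that for every
$\rho>0$
$$
\int|S_{\va}(\vx;N)|^\rho d\mu(\vx)\gg N^{\rho-\kappa}.
$$
\end{theorem}

Since $\kappa=d\sigma$ for $\sigma\le1$, we see that~\eqref{eq:CS1} can fail for
every $\sigma<1/d$, and that Theorem~\ref{thm:square} is sharp in this range. The
same exponent $\kappa$ arises from the peak of Weyl sums at the origin
in~\cite[Section~2.2]{BrChSh} and, for $\sigma=(d-1)/2$, in~\cite{DeLa}.

We now turn to the metric theory. Fix a sequence $\va$, and for
$\beps\in\{\pm1\}^N$ write $\beps\va=(\epsilon_na_n)_{n\le N}$. Our hypothesis is
that for some $\rho,\vartheta>0$
\begin{equation}\label{eq:hyp}
\max_{\beps\in\{\pm1\}^N}\int|S_{\beps\va}(\vx;N)|^\rho d\mu(\vx)
\le N^{\vartheta\rho+o(1)}.
\end{equation}
In~\cite[Theorems~2.5 and~2.9]{ChSh} this bound is assumed for all weights
$a(N,n)$ of size $N^{o(1)}$. For $a_n=n^{o(1)}$ that assumption
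implies~\eqref{eq:hyp}, on choosing the maximising signs for each $N$.

\begin{theorem}\label{thm:ae}
If~\eqref{eq:hyp} holds, then $|S_{\va}(\vx;N)|\le N^{\vartheta+o(1)}$ for
$\mu$-almost all $\vx$.
\end{theorem}

By Theorem~\ref{thm:square}, we can take $\rho=2$ and $\vartheta=1/2$ whenever
$\sigma\ge1/d$ and $a_n=n^{o(1)}$. This is the square root cancellation law
of~\cite{ChSh}.

For a vector $\bzeta$ with positive coordinates let
$$
\cR(\vx,\bzeta)=\prod_{j=1}^d[x_j-\zeta_j,x_j+\zeta_j).
$$
Following~\cite{ChSh}, we call $\mu$ {\it $f$-regular} if
$\mu(\cR(\vx,\bzeta))\ge f(\bzeta)>0$ for all $\bzeta$ and all $\vx\in\spt\mu$.

\begin{theorem}\label{thm:dim}
Let $\mu$ be $f$-regular and satisfy~\eqref{eq:hyp}. Let $0<\alpha<1$,
$\beta\ge0$ and $\bzeta(N)=(N^{-1-\beta},\ldots,N^{-d-\beta})$. If
\begin{equation}\label{eq:series}
\sum_{i=1}^\infty N_i^{\rho(\vartheta-\alpha)+s(k)-t(k+1+\beta)+\eta}
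f(\bzeta(N_i))^{-1}<\infty
\end{equation}
for some $t,\eta>0$ and $k\in\{0,\ldots,d-1\}$, then
$$
\dim(\cE_{\va,\alpha}\cap\spt\mu)\le t.
$$
\end{theorem}

The choice $\beta=1-\alpha+\varepsilon$ and $\eta=(t+c(d))\varepsilon$, with
$\varepsilon$ and $c(d)$ as in~\cite[Theorem~2.9]{ChSh}, gives exactly that
result. We are also free to take $\beta=0$.

\begin{example}
For the Lebesgue measure on $\Tor$ and $a_n=n^{o(1)}$ we can take $\rho=2s(d)$,
$\vartheta=1/2$, $\beta=0$ and $f(\bzeta(N))=N^{-s(d)}$. Hence for $1/2<\alpha<1$
$$
\dim\cE_{\va,\alpha}\le\min_{k=0,\ldots,d-1}\frac{2s(d)(1-\alpha)+s(k)}{k+1}.
$$
For $d=2$ and $a_n=1$ this is the exact dimension, by~\cite[Theorem~2.1]{BCS1}.
\end{example}

\subsection{Moment curves}

\begin{theorem}\label{thm:moment}
Let $|a_n|\le1$, $1/N<\delta<1$ and $X=\delta^{1-d}N^{-d}$. For any real $s>0$,
$$
\int_\delta^1|S_{\va}(\bga(t);N)|^{2s}dt\le X^{\min\{1,s/s(d)\}}N^{2s+o(1)}.
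$$
\end{theorem}

This contains~\eqref{eq:CS3}, whose right hand side equals
$$
X^{1/2}\left(1+N^{s(d)/2-s}\right)N^{2s+o(1)}.
$$
Indeed, we use $X\le1$ when $s\ge s(d)/2$. Otherwise we use $X\ge N^{-s(d)}$,
which gives $X^{s/s(d)}\le X^{1/2}N^{s(d)/2-s}$.

For fixed $\delta$ and $s\ge s(d)$ we obtain the exponent $2s-d$. It is optimal
since, as noted in~\cite{ChSh}, for $a_n=1$ the sum has order $N$ on an interval
of length $\gg N^{-d}$ ending at $t=1$. For $a_n=1$ and $2s\ge2s(d)+d-1$, this
exponent can also be deduced from the maximal estimate~\cite[Theorem~1.1]{BCS2}.

\subsection{Segments}
Segments do not satisfy~\eqref{eq:decay}, but we can handle them together with
the moment curve. Let $\cC=\{\vc(t):~t\in[0,1]\}$, where either
\begin{itemize}
\item[(i)] $\vc(t)=\bga(t)$ and $k=d$; or
\item[(ii)] $\vc(t)=t\bomega$, where
$\bomega=(\omega_1,\ldots,\omega_k,0,\ldots,0)$ and $\omega_k\ne0$.
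\end{itemize}

\begin{theorem}\label{thm:curves}
For any complex weights,
$$
\int_0^1|S_{\va}(\vc(t);N)|^2dt\ll(1+\log N)\sum_{n=1}^N|a_n|^2.
$$
If $a_n=n^{o(1)}$, then $|S_{\va}(\vc(t);N)|\le N^{1/2+o(1)}$ for almost all
$t\in[0,1]$, and
$$
\dim(\cE_{\va,\alpha}\cap\cC)\le1-\frac{2\alpha-1}{k},\qquad 1/2<\alpha<1.
$$
\end{theorem}

This covers~\cite[Theorems~2.15 and~2.16, Corollaries~2.17 and~2.18]{ChSh}, where
the last denominator is $k+1-\alpha$. For unweighted sums with an increasing
integer sequence in the phase, a dimension bound of the above shape is given
in~\cite[Theorem~3.7]{BCS1}.

\section{Preliminaries}

\subsection{Schur's test}
The following lemma is all we need for Theorem~\ref{thm:square} and, together
with~\eqref{eq:VMVT}, for Theorem~\ref{thm:high}.

\begin{lemma}\label{lem:Schur}
For any measure $\mu$, finite set $\cU\subseteq\Z^d$ and complex numbers $c_\vu$,
$$
\int\left|\sum_{\vu\in\cU}c_\vu\e(\vx\cdot\vu)\right|^2d\mu(\vx)
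\le\left(\max_{\vu\in\cU}\sum_{\vv\in\cU}|\widehat\mu(\vv-\vu)|\right)
\sum_{\vu\in\cU}|c_\vu|^2.
$$
\end{lemma}

\begin{proof}
The integral equals $\sum_{\vu,\vv}c_\vu\overline{c_\vv}\,\widehat\mu(\vv-\vu)$.
Now use $2|c_\vu c_\vv|\le|c_\vu|^2+|c_\vv|^2$ and
$|\widehat\mu(-\bxi)|=|\widehat\mu(\bxi)|$.
\end{proof}

\subsection{The largest partial sum}
For the metric results we use
$$
M(\vx;N)=\max_{1\le K\le N}|S_{\va}(\vx;K)|.
$$

\begin{lemma}\label{lem:max}
If~\eqref{eq:hyp} holds, then for $N=2^r$ we have
$$
\int M(\vx;N)^\rho d\mu(\vx)\le N^{\vartheta\rho+o(1)}.
$$
\end{lemma}

\begin{proof}
For $0\le i\le r$, cut $\{1,\ldots,N\}$ into consecutive blocks of length $2^i$,
and let $Q_i(\vx)$ be the largest modulus of a subsum of $S_{\va}(\vx;N)$ over
one of them. By the binary expansion of $K$, the set $\{1,\ldots,K\}$ is a
disjoint union of blocks of distinct lengths. Hence
$$
M(\vx;N)^\rho\le(r+1)^\rho\sum_{i=0}^rQ_i(\vx)^\rho.
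$$
Let $\cP_i$ be the set of $\beps\in\{\pm1\}^N$ that are constant on each block of
length $2^i$. Given $\vx$, choose a block at which $Q_i(\vx)$ is attained.
Reversing the sign on this block pairs off the elements of $\cP_i$, and the two
sums $S_{\beps\va}(\vx;N)$ of a pair are at distance $2Q_i(\vx)$. One of them
therefore has modulus at least $Q_i(\vx)$, and so
$$
Q_i(\vx)^\rho\le\frac2{\#\cP_i}\sum_{\beps\in\cP_i}|S_{\beps\va}(\vx;N)|^\rho.
$$
It remains to integrate and apply~\eqref{eq:hyp}.
\end{proof}

\begin{lemma}\label{lem:cont}
If $x_j-y_j\ll N^{-j}$ for $j=1,\ldots,d$, then $M(\vy;N)\gg M(\vx;N)$.
\end{lemma}

\begin{proof}
Put $w_n=\e((\vx-\vy)\cdot\bga(n))$. For $K\le N$, partial summation gives
$$
S_{\va}(\vx;K)=w_KS_{\va}(\vy;K)+\sum_{n<K}(w_n-w_{n+1})S_{\va}(\vy;n),
$$
and $\sum_{n<K}|w_n-w_{n+1}|\le2\pi\sum_{j}|x_j-y_j|N^j\ll1$.
\end{proof}

\section{Proofs of general results}

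\subsection{Proof of Theorem~\ref{thm:square}}
For $n>m\ge1$ the binomial theorem gives
$$
\|\bga(n)-\bga(m)\|\ge n^d-m^d\ge(n-m)^d.
$$
So by~\eqref{eq:decay}, for each $m\le N$,
$$
\sum_{n=1}^N|\widehat\mu(\bga(n)-\bga(m))|\ll\sum_{h=1}^Nh^{-d\sigma},
$$
and we apply Lemma~\ref{lem:Schur} with $\cU=\{\bga(1),\ldots,\bga(N)\}$.\qed

\subsection{Proof of Theorem~\ref{thm:high}}
Let $\cU$ be the set of $\vu\in\Z^d$ with $1\le u_j\le s(d)N^j$ for all $j$. By
Parseval's identity and~\eqref{eq:VMVT},
\begin{equation}\label{eq:power}
S_{\va}(\vx;N)^{s(d)}=\sum_{\vu\in\cU}c_\vu\e(\vx\cdot\vu),\qquad
\sum_{\vu\in\cU}|c_\vu|^2\le N^{s(d)+o(1)}.
\end{equation}
Put $\sigma_j=0$ for $j<\ell$, $\sigma_\ell=\sigma+\ell-d$ and $\sigma_j=1$ for
$j>\ell$. By~\eqref{eq:kappa} we have $0\le\sigma_j\le1$, $\sum\sigma_j=\sigma$
and $\sum j\sigma_j=\kappa$. Hence~\eqref{eq:decay} implies
$\widehat\mu(\bxi)\ll\prod_j(1+|\xi_j|)^{-\sigma_j}$, and for each $\vu\in\cU$
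\begin{align*}
\sum_{\vv\in\cU}|\widehat\mu(\vv-\vu)|
&\ll\prod_{j=1}^d\sum_{|h|\le s(d)N^j}(1+|h|)^{-\sigma_j}\\
&\le\prod_{j=1}^dN^{j(1-\sigma_j)+o(1)}=N^{s(d)-\kappa+o(1)}.
\end{align*}
We now apply Lemma~\ref{lem:Schur} to~\eqref{eq:power}.\qed

If instead of~\eqref{eq:decay} we have
$\sum_{\bxi\in\Z^d}|\widehat\mu(\bxi)|<\infty$, then the sum over $\vv$ is
$O(1)$, and we obtain the bound $N^{s(d)+o(1)}$ of~\cite[Theorem~2.4]{ChSh}.

\subsection{Proof of Theorem~\ref{thm:sharp}}
Fix a smooth function $\varphi\ge0$ supported in $(-1/2,1/2)^d$ and equal to $1$
on $[-1/4,1/4]^d$. Let $\vz=(1/2,\ldots,1/2)$, $a_n=\e(-\vz\cdot\bga(n))$ and
$$
d\mu(\vx)=\sum_{i=0}^\infty2^{i(d-\sigma)}\varphi\left(2^i(\vx-\vz)\right)d\vx.
$$
Since $\widehat\varphi$ decays rapidly, splitting the sum at $2^i=\|\bxi\|$ gives
$$
\widehat\mu(\bxi)\ll\sum_{i=0}^\infty2^{-i\sigma}
\left(1+2^{-i}\|\bxi\|\right)^{-\sigma-1}\ll(1+\|\bxi\|)^{-\sigma}.
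$$
Consider the box $|x_j-z_j|\le N^{-\max\{j,\ell\}}/(8d)$, $j=1,\ldots,d$, whose
volume is $\gg N^{-\ell^2-s(d)+s(\ell)}$. The term with $2^i\le N^\ell<2^{i+1}$
shows that the density of $\mu$ is $\gg N^{\ell(d-\sigma)}$ on this box, which
thus has measure $\gg N^{-\kappa}$. On the box we also have
$|(\vx-\vz)\cdot\bga(n)|\le1/8$ for all $n\le N$, whence
$|S_{\va}(\vx;N)|\ge N\cos(\pi/4)$.\qed

\subsection{Proof of Theorem~\ref{thm:ae}}
Let $\alpha>\vartheta$. By Lemma~\ref{lem:max}, the set where
$M(\vx;N_i)\ge N_i^\alpha$ has measure at most
$N_i^{\rho(\vartheta-\alpha)+o(1)}$, which is summable over $i$. By the
Borel--Cantelli lemma, for $\mu$-almost all $\vx$ and all sufficiently large $N$
we have $|S_{\va}(\vx;N)|\le M(\vx;N_i)\le(2N)^\alpha$, where $i$ is defined by
$N_i/2<N\le N_i$. Now let $\alpha\to\vartheta$ along a sequence.\qed

\subsection{Proof of Theorem~\ref{thm:dim}}
Let
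\begin{equation}\label{eq:Bi}
\cB_i=\{\vx\in\spt\mu:~M(\vx;N_i)\ge N_i^\alpha/2\}.
\end{equation}
Rounding $N$ up to a power of $2$, we see that each point of
$\cE_{\va,\alpha}\cap\spt\mu$ lies in infinitely many of the sets $\cB_i$.

Write $N=N_i$ and $\bzeta=\bzeta(N)$. Suppose that $L$ boxes $\cR(\vx,\bzeta)$
with centres in $\cB_i$ are pairwise disjoint. By Lemma~\ref{lem:cont} we have
$M(\vy;N)\gg N^\alpha$ on each of them, so Lemma~\ref{lem:max} gives
$$
Lf(\bzeta)N^{\alpha\rho}\le N^{\vartheta\rho+o(1)}.
$$
When $L$ is maximal, the doubled boxes $\cR(\vx,2\bzeta)$ cover $\cB_i$. Each of
them is covered by $O\bigl(\prod_{j\le k}(\zeta_j/\zeta_{k+1})\bigr)=O(N^{s(k)})$
cubes of side $\zeta_{k+1}=N^{-k-1-\beta}$. For large $i$, the sum of the $t$-th
powers of the diameters of all these cubes is therefore at most the $i$-th term
of~\eqref{eq:series}. The cubes with $i\ge i_0$ cover
$\cE_{\va,\alpha}\cap\spt\mu$, and we let $i_0\to\infty$.\qed

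\section{Proofs of results for special sets}

\subsection{Proof of Theorem~\ref{thm:moment}}
In~\eqref{eq:power} write $\vu=(\vv,h)$ with $\vv\in\Z^{d-1}$. There are
$O(N^{s(d)-d})$ possible vectors $\vv$, so by the Cauchy--Schwarz inequality
$$
|S_{\va}(\vx;N)|^{2s(d)}\ll N^{s(d)-d}G(x_d),\qquad
G(u)=\sum_{\vv}\left|\sum_hc_{(\vv,h)}\e(hu)\right|^2.
$$
The substitution $u=t^d$ and Parseval's identity give
$$
\int_\delta^1G(t^d)dt\le\delta^{1-d}\int_0^1G(u)du
=\delta^{1-d}\sum_{\vu\in\cU}|c_\vu|^2\le\delta^{1-d}N^{s(d)+o(1)}.
$$
This proves the result for $s=s(d)$. For smaller $s$ we use H\"older's
inequality, and for larger $s$ the bound $|S_{\va}(\vx;N)|\le N$.\qed

\subsection{Proof of Theorem~\ref{thm:curves}}
Let $\mu$ be the image under $\vc$ of the Lebesgue measure on $[0,1]$. For $n>m$
put $\psi(t)=\vc(t)\cdot(\bga(n)-\bga(m))$. We claim that
\begin{equation}\label{eq:kernel}
|\widehat\mu(\bga(n)-\bga(m))|=\left|\int_0^1\e(\psi(t))dt\right|\ll\frac1{n-m}.
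\end{equation}
In case~(i), $\psi'$ is increasing on $[0,1]$ and $\psi'(0)=n-m$, so one
integration by parts gives~\eqref{eq:kernel}. In case~(ii),
$\psi(t)=t(P(n)-P(m))$ with the non-constant polynomial
$P(y)=\bomega\cdot\bga(y)$. As $|P'(y)|\gg1$ for large $y$, we have
$|P(n)-P(m)|\gg n-m$ for all but finitely many pairs $n>m\ge1$,
and~\eqref{eq:kernel} follows again.

Lemma~\ref{lem:Schur} now gives the mean square bound. Thus for $a_n=n^{o(1)}$ we
have~\eqref{eq:hyp} with $\rho=2$ and $\vartheta=1/2$, and Theorem~\ref{thm:ae}
applies.

Finally, let $N=N_i$ and cut $[0,1]$ into $N^k$ equal intervals. On each of them
the $j$-th coordinate of $\vc(t)$ varies by $O(N^{-j})$. By Lemma~\ref{lem:cont},
$M(\vc(t);N)\gg N^\alpha$ throughout any interval whose image meets the set
$\cB_i$ in~\eqref{eq:Bi}. By Lemma~\ref{lem:max} there are at most
$N^{k+1-2\alpha+o(1)}$ such intervals, and their images have diameter
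$O(N^{-k})$. The sum of the $\tau$-th powers of these diameters, taken over all
$i$, converges for every $\tau>(k+1-2\alpha)/k$. Since each point of
$\cE_{\va,\alpha}\cap\cC$ lies in infinitely many $\cB_i$, the result
follows.\qed

\section{Comments}\label{sec:comm}

No proof of~\eqref{eq:CS2} can avoid the strength of~\eqref{eq:VMVT}. Indeed, a
smooth density on $\Tor$ which equals $1$ on $[1/4,3/4]^d$ and has compact
support in $(0,1)^d$ satisfies~\eqref{eq:decay} with $\sigma=d$, for which
$\kappa=s(d)$. Finitely many translates of this cube cover the torus, and a
translation only multiplies the weights by numbers of modulus one.
So~\eqref{eq:CS2} implies~\eqref{eq:VMVT}.

The completed sum in~\cite[Section~3.1]{ChSh} is written as a single Weyl sum
with new weights, but these weights depend on $\vx$. For $\rho\ge1$ one can get
around this with Minkowski's inequality. The reflection in Lemma~\ref{lem:max}
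needs no convexity and covers the whole range $\rho>0$ stated in~\cite{ChSh}.

Theorem~\ref{thm:sharp} concerns the whole class of measures
satisfying~\eqref{eq:decay}. It does not rule out better bounds for a particular
measure, such as that on the sphere.

\end{document}
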